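\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\cat}{\mathrm{cat}}
\newcommand{\Qcat}{\mathrm{Qcat}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}

\begin{document}

\title{The Ganea Condition without Connectivity Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $\cat(X\times(A\rtimes B))=\cat(X\times A)$ whenever $A$ is a
co-H-space, with no restriction on dimension or connectivity. This settles
Iwase's conjecture that $\cat(X\times S^r)=\cat(X)$ implies
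$\cat(X\times S^{r+1})=\cat(X)$. For arbitrary $A$ the two sides differ by at
most one, and they can differ. It follows that a theorem of Iwase, Stanley and
Strom holds without its connectivity hypothesis. We also construct a finite
complex which satisfies the Ganea condition although $\Qcat(X)<\cat(X)$,
contrary to a conjecture of Scheerer, Stanley and Tanr\'e.
\end{abstract}

\maketitle

\section*{Introduction}

By the product formula for Lusternik--Schnirelmann category,
$\cat(X\times S^r)$ is either $\cat(X)$ or $\cat(X)+1$. A space $X$ satisfies
the \emph{Ganea condition} if the larger value is taken for every $r\geq1$.
Ganea \cite{Ganea} asked whether all finite complexes do, and Iwase
\cite{Iwase} found that some do not (see also \cite{Iwase2,Stanley}). In these
examples the category is detected by a Hopf invariant that dies after
sufficiently many suspensions, so a failure for one sphere is inherited by all
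spheres of higher dimension. Iwase predicted that this is a general phenomenon
\cite[Conj.~1.4]{Iwase}.

\begin{conj}
For every $X$, the equation $\cat(X\times S^r)=\cat(X)$ implies
$\cat(X\times S^{r+1})=\cat(X)$.
\end{conj}

He confirmed it for certain mapping cones in \cite{Iwase2}. Iwase, Stanley and
Strom \cite{ISS} proved it for $(c-1)$-connected $X$ in the range
$r>\dim(X)-c\cdot\cat(X)+2$. They deduced this from their main theorem, which
concerns the half-smash product $A\rtimes B=(A\times B)/(*\times B)$: if $A$ is
$(r-1)$-connected with $r$ in that range, and $\cat(X\times A)=\cat(X)$, then
$\cat(X\times(A\rtimes B))<\cat(X)+\cat(A\rtimes B)$ for all $B$. Later, Stanley
and Strom \cite{SS} obtained the equality
$\cat(X\times(A\rtimes B))=\cat(X\times A)$, again for $A$ highly connected
relative to $X$; connectivity greater than $\dim(X)$ suffices.

Our first result is the whole conjecture. Throughout, $X$ and $A$ are connected
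CW complexes, possibly of infinite dimension.

\begin{thm}\label{thm:conj}
If $\cat(X\times S^r)=\cat(X)$ for some $r\geq1$, then
$$\cat(X\times S^t)=\cat(X)\qquad\text{for all } t\geq r.$$
\end{thm}

This is a special case of the main theorem, whose last part is
\cite[Thm.~2]{ISS} with the conditions on dimension and connectivity removed.

\begin{thm}\label{thm:main}
Let $B$ be any pointed CW complex.
\begin{enumerate}
\item[(a)] If $A$ is a co-H-space, then
$$\cat(X\times(A\rtimes B))=\cat(X\times A).$$
\item[(b)] For every $A$,
$$\cat(X\times A)\leq\cat(X\times(A\rtimes B))\leq\cat(X\times A)+1.$$
\item[(c)] If $A$ is not contractible and $\cat(X\times A)=\cat(X)<\infty$, then
$$\cat(X\times(A\rtimes B))<\cat(X)+\cat(A\rtimes B).$$
\end{enumerate}
\end{thm}

Contractible $A$ and infinite $\cat(X)$ are excluded from (c) only because the
two sides are then trivially equal.

The collapse $A\rtimes B\to A\wedge B$ has a homotopy section when $A$ is a
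suspension, and therefore, by naturality, when $A$ is a retract of one. So (a)
has the following consequence.

\begin{cor}
If $A$ is a co-H-space and $\cat(X\times A)=\cat(X)$, then
$\cat(X\times(A\wedge B))=\cat(X)$ for every $B$.
\end{cor}

Taking $A=S^r$ and $B=S^{t-r}$ gives Theorem~\ref{thm:conj}.

In view of \cite{SS} and Theorem~\ref{thm:main}(a), one might expect equality
for all $A$. This is false, so the bounds in (b) are the best possible.

\begin{thm}\label{thm:sharp}
There are a simply connected finite complex $X$ and a $3$-dimensional complex
$A$ such that $\cat(X\times A)=\cat(X)=5$, while
$\cat(X\times(A\rtimes S^t))=6$ for all $t\geq0$.
\end{thm}

In this example $\pi_1(A)=\Z/2$. We do not know whether there is one with $A$
simply connected.

The proof of Theorem~\ref{thm:main} passes through an exact criterion for the
failure of the Ganea condition (Proposition~\ref{prop:criterion}). A different
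criterion was proposed by Scheerer, Stanley and Tanr\'e \cite{SST}, who
conjectured that a finite complex satisfies the Ganea condition if and only if
its category equals the fibrewise stable approximation $\Qcat(X)$.
Vandembroucq \cite{V} proved that $\Qcat(X)=\cat(X)$ is sufficient; the other
direction is recorded as open in \cite{FV}. We show that it fails.

\begin{thm}\label{thm:Q}
There is a complex $X\simeq(\CP^3\vee S^9)\cup e^{18}\cup e^{20}$ with
$\Qcat(X)\leq3$, $\cat(X)=4$, and $\cat(X\times S^r)=5$ for all $r\geq1$.
\end{thm}

\noindent\textbf{Organization of the paper.}
Section~1 collects the facts about homotopies and category that we need.
In Section~2 we translate the equation $\cat(X\times A)=\cat(X)$ into a property
of a single map into $X$, and study how that property depends on $A$.
Theorem~\ref{thm:main} is proved in Section~3, and Theorems~\ref{thm:sharp}
and~\ref{thm:Q} in Section~4.

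\section{Preliminaries}

We work with compactly generated spaces. The complexes $X$, $A$ and $B$ are based
at a vertex $*$, but maps and homotopies are free unless we say otherwise.
Fibrations are Hurewicz fibrations, and a map is \emph{$k$-connected} if its
homotopy fibres are $(k-1)$-connected. We write $\pr_1,\pr_2$ for the
projections of $X\times A$, and $i\colon X\to X\times A$ for the map
$x\mapsto(x,*)$.

\subsection{Homotopies and Lifts}

The following two lemmas are standard.

\begin{lem}\label{lem:compress}
Let $Z'\subseteq Z$ and $f\colon X\times A\to Z$. Suppose that $X\times A$ is the
union of open sets $U$ and $V$ such that $f|_U$ deforms into $Z'$ and
$\pr_2|_V$ is nullhomotopic. Then $(f,\pr_2)\colon X\times A\to Z\times A$
deforms into $Z\times*\cup Z'\times A$.
\end{lem}

\begin{proof}
Since $X\times A$ is normal, there are functions $\phi,\psi\colon X\times A\to I$,
with supports in $U$ and $V$ respectively, such that $\max(\phi,\psi)=1$. At the
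point $y$, run the homotopy of $f|_U$ up to time $\phi(y)$, and a homotopy from
$\pr_2|_V$ to $*$ up to time $\psi(y)$.
\end{proof}

A homotopy in the total space of a fibration is \emph{vertical} if its
projection to the base is stationary.

\begin{lem}\label{lem:vertical}
Let $q\colon T\to Y$ be a fibration with a section $\tau$, and let
$u\colon Z\to T$. If $u\simeq\tau qu$, then $u$ and $\tau qu$ are vertically
homotopic.
\end{lem}

\begin{proof}
Let $H$ be a homotopy from $u$ to $\tau qu$. Following $H$ by the reverse of
$\tau qH$ gives another such homotopy, whose projection is $qH$ followed by its
own reverse. This projection deforms, relative to its ends, to the stationary
homotopy. Lift the deformation, keeping the ends fixed.
\end{proof}

\subsection{Category and Co-H-Spaces}

The category $\cat(X)$ is the least $n$ such that $X$ is covered by $n+1$ open
sets which are \emph{categorical}, that is, contractible in $X$. We use the
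following facts from \cite{CLOT}. Category is bounded below by cup length. It
does not increase on passing to a homotopy retract or to a connected covering
space, and it increases by at most one when a family of cones is attached. The
Ganea fibration $p_n\colon G_n(X)\to X$ has as fibre $F_n(X)$ the $(n+1)$-fold
join of $\Omega X$. It has a section if and only if $\cat(X)\leq n$, and every
map to $X$ from a complex of category at most $n$ lifts to $G_n(X)$.

The complex $A$ is a co-H-space if and only if $\cat(A)\leq1$, if and only if it
is a homotopy retract of a suspension. In that case there is an open cover
\begin{equation}\label{eq:cover}
A=C_0\cup C_1,\qquad *\notin C_1,
\end{equation}
in which $C_1$ is categorical and $C_0$ contracts in $A$ to $*$ keeping $*$
fixed. To see this, let $(\rho_0,\rho_1)\colon A\to A\vee A$ be a
comultiplication, and let $N$ be an open neighbourhood of $*$ that contracts to
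$*$ keeping $*$ fixed. Take $C_0=\rho_0^{-1}(N)$ and $C_1=\rho_0^{-1}(A-*)$, and
note that $\rho_1(C_1)\subseteq\{*\}$.

Replace the natural map $G_{n-1}(X)\to G_n(X)$ by an inclusion of CW complexes
$G_{n-1}\subseteq G_n$, and put
$$\widetilde G_n=G_n\times*\ \cup\ G_{n-1}\times A .$$
The next result is \cite[Props.~5 and~6]{ISS}. It involves no assumption on
connectivity.

\begin{prop}\label{prop:ISS}
Let $n>0$ and let $A$ be noncontractible.
\begin{enumerate}
\item[(a)] $\cat(\widetilde G_n)<n+\cat(A)$.
\item[(b)] If $\cat(X\times A)=\cat(X)=n$, then the restriction
$\widetilde G_n\to X\times A$ of $p_n\times1_A$ has a homotopy section.
\end{enumerate}
\end{prop}

\section{Split Maps}

In this section $g\colon E\to X$ is a map from a nonempty space of the homotopy
type of a CW complex.

\begin{defn}
The map $g$ is \emph{$A$-split} if $X\times A$ is the union of open sets $U$ and
$V$ such that $\pr_1|_U$ factors through $g$ up to homotopy and $\pr_2|_V$ is
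nullhomotopic.
\end{defn}

Pulling back the cover shows that an $A$-split map is $A'$-split for every
homotopy retract $A'$ of $A$.

Let
$$W_A(g)=X\cup(E\times I)\cup(E\times A)$$
be the double mapping cylinder in which $(e,0)$ is identified with $g(e)$ and
$(e,1)$ with $(e,*)$. Write $j\colon X\to W_A(g)$ for the inclusion, and define
$q\colon W_A(g)\to X\times A$ by
$$q(x)=(x,*),\qquad q(e,t)=(g(e),*),\qquad q(e,a)=(g(e),a),$$
so that $qj=i$. These constructions are homotopy invariant, so we may assume when
convenient that $g$ is the inclusion of a subcomplex. We then identify $q$ with
the inclusion of $X\times*\cup E\times A$ in $X\times A$.

\begin{lem}\label{lem:section}
The map $g$ is $A$-split if and only if $q$ has a homotopy section.
\end{lem}

\begin{proof}
Assume that $g$ is an inclusion. If it is $A$-split, apply
Lemma~\ref{lem:compress} to $\pr_1$. Conversely, if $(f,h)$ is a homotopy
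section, then $f\simeq\pr_1$ and $h\simeq\pr_2$. Take $U=h^{-1}(A-*)$ and
$V=h^{-1}(N)$, with $N$ a categorical neighbourhood of $*$.
\end{proof}

\subsection{A Criterion for the Failure of the Ganea Condition}

For a homotopy section $s\colon X\to G_n$ of $p_n$, let $g_s\colon E_s\to X$ be
the homotopy pullback of $G_{n-1}\to G_n$ along $s$. A map $u$ into $X$ factors
through $g_s$ up to homotopy exactly when $su$ deforms into $G_{n-1}$.

\begin{prop}\label{prop:criterion}
Let $A$ be a noncontractible co-H-space, and let $\cat(X)=n$ with $0<n<\infty$.
Then $\cat(X\times A)=n$ if and only if $g_s$ is $A$-split for some homotopy
section $s$ of $p_n$.
\end{prop}

\begin{proof}
If $g_s$ is $A$-split, then $s\times1_A$ deforms into $\widetilde G_n$ by
Lemma~\ref{lem:compress}. Hence $X\times A$ is a homotopy retract of
$\widetilde G_n$, and $\cat(X\times A)\leq n$ by Proposition~\ref{prop:ISS}(a).

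Suppose conversely that $\cat(X\times A)=n$. Proposition~\ref{prop:ISS}(b)
provides a map $(f,h)\colon X\times A\to\widetilde G_n$ with $p_nf\simeq\pr_1$
and $h\simeq\pr_2$. Then $s=fi$ is a homotopy section of $p_n$. Using the cover
\eqref{eq:cover}, put
$$U=h^{-1}(C_1),\qquad V=h^{-1}(C_0).$$
Since $h\simeq\pr_2$, the map $\pr_2$ is nullhomotopic on $V$, and \emph{also on
$U$}. The inclusion $U\to X\times A$ is therefore homotopic to
$i\circ\pr_1|_U$. Composing with $f$ gives
$$s\circ\pr_1|_U\simeq f|_U .$$
On $U$ we have $h\neq*$, so $f(U)\subseteq G_{n-1}$. Thus $g_s$ is $A$-split.
\end{proof}

\begin{rem}
This is already enough for Theorem~\ref{thm:conj}, because an $S^r$-split map is
$S^{r+1}$-split. Indeed, regard $S^{r+1}$ as the unreduced suspension of $S^r$,
and replace the cover $U,V$ by $U\times(0,1)$ and $V\times(0,1)\cup X\times D$,
where $D$ is the union of two small open polar caps. On the second set, deform
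$\pr_2$ by shrinking the caps to the poles; the nullhomotopy on $V$ then carries
it into a meridian.
\end{rem}

\subsection{Sections that Extend the Inclusion of $X$}

To pass from $A$ to $A\rtimes B$ we need a homotopy section of $q$ that agrees
with $j$ on $X$. The corresponding step is the one place where \cite{ISS} uses
its connectivity hypothesis. We show that the obstruction to such an agreement
is itself an $A$-split map, more highly connected than $g$, and then we iterate.

\begin{lem}\label{lem:step}
Let $A$ be a simply connected co-H-space, and let $g$ be $A$-split and
$k$-connected, with $k\geq0$. Then
\begin{enumerate}
\item[(a)] $q$ is $(k+2)$-connected, and
\item[(b)] there are a $(k+1)$-connected $A$-split map $g'\colon E'\to X$ and a
map $\varphi\colon W_A(g')\to W_A(g)$ with $\varphi j'\simeq j$ and
$q\varphi\simeq q'$, where $j'$ and $q'$ are the maps associated with $g'$.
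\end{enumerate}
\end{lem}

\begin{proof}
Up to homotopy, the relative cells of $(X,E)$ have dimension at least $k+1$ and
those of $(A,*)$ have dimension at least $2$. So those of
$(X\times A,\,X\times*\cup E\times A)$ have dimension at least $k+3$, which
proves (a).

Write $W=W_A(g)$, and factor $q$ as a homotopy equivalence
$W\subseteq\widehat W$ followed by a fibration
$\hat q\colon\widehat W\to X\times A$. The fibre $F$ of $\hat q$ is
$(k+1)$-connected by (a), and $\hat q$ has a section $\tau$ by
Lemma~\ref{lem:section}. Define
$$E'=\{(x,\omega)\mid \omega\text{ is a path in }\hat q^{-1}(x,*)
\text{ from }j(x)\text{ to }\tau(x,*)\}$$
and $g'(x,\omega)=x$. This is a fibration whose fibre is homotopy equivalent to
$\Omega F$. Hence $g'$ is $(k+1)$-connected, and $E'$ has the homotopy type of a
CW complex. The formulas
$$\varphi(x)=j(x),\qquad\varphi((x,\omega),t)=\omega(t),\qquad
\varphi((x,\omega),a)=\tau(x,a)$$
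define a map $\varphi\colon W_A(g')\to\widehat W\simeq W$ with $\varphi j'=j$ and
$\hat q\varphi=q'$.

It remains to show that $g'$ is $A$-split. Deform $\tau$ to a map
$\tau_1\colon X\times A\to W$ and write $q\tau_1=(f,h)$, so that $f\simeq\pr_1$
and $h\simeq\pr_2$. This time put
$$U=h^{-1}(C_0),\qquad V=h^{-1}(C_1).$$
As before, $\pr_2$ is nullhomotopic on both sets, and so the inclusion of $U$ is
homotopic to $i\circ\pr_1|_U$. The map $\tau_1$ carries $U$ into
$X\cup(E\times I)\cup(E\times C_0)$. Contracting $C_0$ with $*$ fixed, and then
sliding down the cylinder, deforms $\tau_1|_U$ within $W$ to $jf|_U$. Altogether
$$\tau\circ i\circ\pr_1|_U\ \simeq\ \tau|_U\ \simeq\ j\circ f|_U\ \simeq\
j\circ\pr_1|_U .$$
By Lemma~\ref{lem:vertical}, applied to $u=j\circ\pr_1|_U$, the two outer maps
are vertically homotopic. A vertical homotopy between them is precisely a lift of
$\pr_1|_U$ to $E'$.
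\end{proof}

\begin{prop}\label{prop:pointed}
If $A$ is a simply connected co-H-space and $g$ is $A$-split, then $q$ has a
homotopy section $\sigma$ with $\sigma i=j$.
\end{prop}

\begin{proof}
Since $X$ is connected, $g$ is $0$-connected. Applying Lemma~\ref{lem:step}
repeatedly, we obtain a tower
$$W_A(g)=W_0\longleftarrow W_1\longleftarrow W_2\longleftarrow\cdots$$
in which $W_k\to W_0\to X\times A$ is $(k+2)$-connected, together with maps
$j_k\colon X\to W_k$, starting with $j_0=j$, that are compatible up to homotopy.
Convert the maps of the tower into fibrations one after another, and use homotopy
lifting to make the $j_k$ strictly compatible. They then define a map $j_\infty$
from $X$ to the inverse limit $W_\infty$.

For each $m$, the map $\pi_m(W_k)\to\pi_m(X\times A)$ is an isomorphism for all
large $k$. By Milnor's exact sequence, the composite
$q_\infty\colon W_\infty\to W_0\to X\times A$ is a weak equivalence. Choose
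$\theta\colon X\times A\to W_\infty$ with $q_\infty\theta\simeq1$. Then
$q_\infty\theta i\simeq i=q_\infty j_\infty$, and hence
$\theta i\simeq j_\infty$. Projecting $\theta$ to $W_0$ gives a homotopy section
$\sigma$ of $q$ with $\sigma i\simeq j$. Homotopy extension makes this an
equality.
\end{proof}

\subsection{The Circle}

When $A$ is not simply connected, the iteration gains no connectivity. The
following lemma takes its place.

\begin{lem}\label{lem:circle}
An $S^1$-split map is $A$-split for every co-H-space $A$.
\end{lem}

\begin{proof}
We may assume that $g$ is an inclusion and, by passing to retracts, that $A$ is
the unreduced suspension $SC$ of a nonempty complex $C$. Write $S^1=\R/\Z$, and
let $(f,h)\colon X\times S^1\to X\times*\cup E\times S^1$ be a homotopy section.
Since $h\simeq\pr_2$, it is covered by a map $\tilde h\colon X\times\R\to\R$ for
which $\tilde h(x,t)-t$ has period $1$ in $t$. Define continuous functions
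$$m(x)=\max_t|\tilde h(x,t)-t|,\qquad\lambda(x,t)=t+(2t-1)\,m(x).$$
For $t\in I$, let $\kappa(x,t)$ be the point of $I$ nearest to
$\tilde h(x,\lambda(x,t))$. Then $\kappa(x,0)=0$ and $\kappa(x,1)=1$. Cover
$X\times SC$ by
$$U=\{(x,[c,t])\mid0<\kappa(x,t)<1\},\qquad
V=\{(x,[c,t])\mid\kappa(x,t)\neq\tfrac12\}.$$
The map $(x,[c,t])\mapsto f(x,\lambda(x,t))$ is homotopic to $\pr_1$. It sends
$U$ into $E$, because $h(x,\lambda(x,t))\neq*$ there. The map
$(x,[c,t])\mapsto[c,\kappa(x,t)]$ is homotopic to $\pr_2$ by a linear homotopy in
the suspension coordinate. It sends $V$ into the complement of the equator, which
is categorical in $SC$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $A$ is a retract of $A\rtimes B$, we always have
$$\cat(X)\leq\cat(X\times A)\leq\cat(X\times(A\rtimes B)).$$

(a) We may assume that $A$ is noncontractible and that $n=\cat(X)$ is finite. The
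space $A\rtimes B=A\wedge B_+$ is a noncontractible co-H-space, so
$\cat(X\times(A\rtimes B))\leq n+1$ by the product formula. Thus the only case to
consider is $\cat(X\times A)=n$, and then $n>0$. By
Proposition~\ref{prop:criterion}, applied to $A$ and to $A\rtimes B$, it suffices
to prove that \emph{every $A$-split map $g\colon E\to X$ is
$(A\rtimes B)$-split}.

Suppose first that $\pi_1(A)\neq1$. This group is free, since $A$ is a homotopy
retract of a suspension. It therefore maps onto $\Z$, and so $S^1$ is a homotopy
retract of $A$. Hence $g$ is $S^1$-split, and Lemma~\ref{lem:circle} applies to
$A\rtimes B$.

Now let $A$ be simply connected. Take $g$ to be an inclusion, and let $\sigma$ be
the section given by Proposition~\ref{prop:pointed}. With $\sigma$ in hand we can
use the pushout argument of \cite[\S3]{ISS}. The maps
$$X\times A\times B\xrightarrow{\ \sigma\times1\ }
(X\times*\cup E\times A)\times B\xrightarrow{\ q\times1\ }X\times A\times B$$
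restrict to the identity of the subcomplex $X\times*\times B$, and their
composite is a homotopy equivalence. Form the pushout of each of the three spaces
along the projection $X\times*\times B\to X$. The result is a pair of maps
$$X\times(A\rtimes B)\longrightarrow X\times*\ \cup\ E\times(A\rtimes B)
\longrightarrow X\times(A\rtimes B),$$
of which the second is the inclusion. Their composite is a homotopy equivalence
by the gluing lemma. So the inclusion has a homotopy section, and $g$ is
$(A\rtimes B)$-split by Lemma~\ref{lem:section}.

(b) The lower bound was noted above, and the upper bound is
Lemma~\ref{lem:plusone} below.

(c) We have $\cat(A\rtimes B)\geq\cat(A)\geq1$. If $\cat(A)=1$, then
$\cat(X\times(A\rtimes B))=\cat(X)$ by (a). If $\cat(A)\geq2$, then
$\cat(X\times(A\rtimes B))\leq\cat(X)+1$ by (b). In both cases the strict
inequality follows.
\end{proof}

The remaining lemma is of the same kind as the comparison between sectional and
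relative category in \cite{DE}.

\begin{lem}\label{lem:plusone}
For all $X$, $A$ and $B$, we have
$\cat(X\times(A\rtimes B))\leq\cat(X\times A)+1$.
\end{lem}

\begin{proof}
Let $U_0,\dots,U_n$ be a categorical open cover of $X\times A$. The sets
$D_k=i^{-1}(U_k)$ form a categorical open cover of $X$. Replace $A\rtimes B$ by
the mapping cone $M=(A\times B)\cup CB$, where $CB=(B\times I)/(B\times1)$ and
$B\times0$ is identified with $*\times B$. Choose $0<t_0<\dots<t_{n+1}<1$, and
for $0\leq k\leq n$ put
$$O_k=(U_k\times B)\cup\bigl(D_k\times B\times[0,t_{k+1})\bigr),\qquad
N_k=D_k\times\{[b,t]\mid t>t_k\}.$$
These sets are open and cover $X\times M$. The set $O_k$ deforms into
$U_k\times B$, then into $*\times*\times B$, and then to the vertex of the cone.
The set $N_k$ deforms into the product of $D_k$ with the vertex. So all of them
are categorical. Moreover $O_k\cap N_{k+1}=\emptyset$, and $X\times M$ is path
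connected. Therefore
$$N_0,\quad O_0\cup N_1,\quad\dots,\quad O_{n-1}\cup N_n,\quad O_n$$
is a categorical cover by $n+2$ open sets.
\end{proof}

\section{Two Examples}

\subsection{A Half-Smash that Raises the Category}

Let $P=S^{10}\cup_3e^{11}$ and $X=P^5$, and let $X_k\subseteq X$ consist of the
points with at most $k$ coordinates different from $*$. The unreduced suspension
of $z\mapsto z^3$ is an odd map $S^2\to S^2$ of degree $3$, so it induces a
self-map of $\RP^2$. Let $A$ be the infinite mapping telescope of this self-map,
with a maximal tree collapsed. Then $A$ is a $3$-dimensional complex with one
vertex, $\pi_1(A)=\Z/2$, and the universal cover $\widetilde A$ is the
localization $S^2[1/3]$. In particular $\widetilde A$ and $\Omega\widetilde A$
have the mod $3$ homology of a point.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Cup length modulo $3$ gives $\cat(X)\geq5$ and $\cat(X\times S^{t+1})\geq6$.

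Let $W=X\times*\cup X_2\times A$, and filter it by the subcomplexes
$$W\cap\bigcup_{k+l\leq m}X_k\times A^{(l)},\qquad0\leq m\leq5.$$
The first is a point and the last is $W$. Each is obtained from its predecessor
by attaching cones, because $P$ is a suspension and a product of cones is the
cone on its boundary. Hence $\cat(W)\leq5$. To prove that
$\cat(X\times A)=\cat(X)=5$, it is enough to show that the inclusion
$q\colon W\to X\times A$ has a homotopy section.

Let $\Phi$ be the homotopy fibre of $X_2\to X$. It is $28$-connected, and its
homotopy groups and reduced homology groups are finite $3$-groups. Up to
homotopy, $q$ is the fibrewise join of the pullbacks to $X\times A$ of the
fibration associated with $X_2\to X$ and of the path fibration of $A$. Its fibre
is $\Phi*\Omega A$. The path fibration maps to the double cover
$\widetilde A\to A$, and on fibres this is a mod $3$ homology isomorphism
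$\Omega A\to S^0$. So $\Phi*\Omega A\to\Phi*S^0$ is a homology isomorphism of
simply connected spaces. Thus $q$ is equivalent to a fibration whose fibre is the
suspension $S\Phi$, and on which the generator of $\pi_1(X\times A)$ acts by
reversing the suspension coordinate.

The obstructions to a section lie in the groups $H^{k+1}(X\times A;\pi_k(S\Phi))$,
with local coefficients. Since $\dim(X\times A)=58$, only $k\leq57$ matters. In
this range $\pi_k(S\Phi)$ consists of suspensions, by Freudenthal's theorem, so
the generator acts on it by $-1$. As $\pi_k(S\Phi)$ is a finite $3$-group, the
transfer identifies the obstruction group with the $(-1)$-eigenspace of the deck
transformation on the untwisted group
$$H^{k+1}(X\times\widetilde A;\pi_k(S\Phi))\cong H^{k+1}(X;\pi_k(S\Phi)).$$
The deck transformation acts trivially here. So all the obstruction groups
vanish, and the section exists.

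Finally, $A\rtimes S^t\simeq(A\times S^t)\cup(*\times D^{t+1})$ has the connected
double cover
$$\widetilde M=(\widetilde A\times S^t)\cup(\{a_0,a_1\}\times D^{t+1}),$$
where $a_0$ and $a_1$ are the points over $*$. Choose a path $I\to\widetilde A$
from $a_0$ to $a_1$, and a function $\widetilde A\to I$ with $a_0\mapsto0$ and
$a_1\mapsto1$. They exhibit $S^{t+1}=(I\times S^t)\cup(\partial I\times D^{t+1})$
as a homotopy retract of $\widetilde M$. Consequently
$$\cat(X\times(A\rtimes S^t))\geq\cat(X\times\widetilde M)\geq
\cat(X\times S^{t+1})\geq6,$$
and Lemma~\ref{lem:plusone} gives equality.
\end{proof}

\subsection{The Ganea Condition and $\Qcat$}

We recall the definition of $\Qcat$ from \cite{SST}, in the form given in
\cite[\S2]{FV}. For a space $F$, let $Q^k(F)$ be the space of maps from $I^k$ to
the $k$-fold unreduced suspension of $F$ that restrict to the canonical map on
$\partial I^k$. It is homotopy equivalent to $\Omega^k\Sigma^kF$. Applying $Q^k$
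to each fibre of $p_n$ gives a fibration $Q^k_XG_n(X)\to X$, and there is a map
$G_n(X)\to Q^k_XG_n(X)$ over $X$. Then $\Qcat(X)\leq n$ if this fibration has a
section for some $k$.

Let $\beta=\nu_7\circ\sigma_{10}\in\pi_{17}(S^7)$. We need the following facts
from Toda \cite[Ch.~VII]{Toda}:
\begin{enumerate}
\item[(T1)] $\beta$ is a suspension, and $\Sigma^4\beta=\nu_{11}\sigma_{14}=0$;
\item[(T2)] $\Sigma^2\beta=\nu_9\sigma_{12}$ has order $4$, being an odd multiple
of $2\sigma_9\nu_{16}$, where $\sigma_9\nu_{16}$ has order $8$;
\item[(T3)] $\pi_{18}(S^9)\cong(\Z/2)^4$.
\end{enumerate}
Put $K=S^7\cup_\beta e^{18}$. By (T1), the pair $(K,S^7)$ is a suspension.

The normal bundle of a projective line in $\CP^5$ has even first Chern class, so
it is trivial as a real bundle. Taking the line to be disjoint from $\CP^3$, we
obtain
$$\CP^5=\CP^3\cup_\mu(S^2\times D^8)$$
for some map $\mu\colon S^2\times S^7\to\CP^3$. Let $L=\CP^3\vee S^9$, and let
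$\mu'$ be the composite
$$S^2\times S^7\longrightarrow(S^2\times S^7)\vee S^9
\xrightarrow{\ \mu\vee1\ }L,$$
in which the first map pinches off a sphere from the top cell. Our example is
$$X=L\cup_{\mu'}(S^2\times K).$$
The use of an extra sphere to cancel an obstruction to a section is modelled on
Stanley's spaces with category $n$ and cone length $n+1$ \cite{Stanley}.

Write $\chi\colon S^2\times K\to X$ for the canonical map. Since $\cat(L)=3$ and
$\cat(S^2\times K)\leq2$, for $n\geq3$ there are lifts
$$s\colon L\to G_n(X),\qquad t\colon S^2\times K\to G_n(X)$$
of the inclusion and of $\chi$. In any fibration over $X$, two such lifts can be
glued to a section, after a deformation of $t$, provided $s\mu'$ and
$t|_{S^2\times S^7}$ are vertically homotopic. Note also that $F_n(X)$ is
$2n$-connected, because $X$ is simply connected.

\begin{lem}\label{lem:cat4}
$\cat(X)\leq4$.
\end{lem}

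\begin{proof}
Take $n=4$. As $F_4(X)$ is $8$-connected, the only obstruction to a vertical
homotopy between $s\mu'$ and $t|_{S^2\times S^7}$ is their difference class in
$H^9(S^2\times S^7;\pi_9F_4(X))$. The map $\mu'$ induces an isomorphism on $H^9$.
So this class can be made zero by altering $s$ on $S^9$ by an element of
$\pi_9F_4(X)$.
\end{proof}

\begin{lem}\label{lem:Q3}
$\Qcat(X)\leq3$.
\end{lem}

\begin{proof}
Take $n=3$, and regard $s$ and $t$ as lifts to $Q^4_XG_3(X)$. Let $T\to K$ be the
fibration whose fibre over $y$ is the space of lifts of $\chi|_{S^2\times y}$ to
$Q^4_XG_3(X)$. Then $t$ is a section of $T$, and $s\mu'$ is a section over $S^7$.

The fibre $M$ of $T$ over $*$ is $4$-connected, since $Q^4(F_3(X))$ is
$6$-connected. By the definition of $Q^4$, a point of $M$ is a map with
prescribed boundary values from $I^4$ to a space of sections over $S^2$. Hence
$M$ is homotopy equivalent to a $4$-fold loop space.

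In $\pi_7(T)$ we can write $[s\mu']=[t|_{S^7}]+d$ with $d\in\pi_7(M)$. Since $M$
is a $4$-fold loop space, (T1) gives $d\circ\beta=0$, and so $d$ extends to
$\bar d\colon K\to M$. Form the sum $t+\bar d\colon K\to T$ using the suspension
structure of $K$. Its projection to $K$ is homotopic to the identity, so it is
homotopic to a section $t'$. By construction $t'|_{S^7}\simeq s\mu'$, and by
Lemma~\ref{lem:vertical} the homotopy can be chosen vertical. Thus $s$ and $t'$
glue to a section of $Q^4_XG_3(X)\to X$.
\end{proof}

\begin{lem}\label{lem:cat5}
$\cat(X\times S^r)\geq5$ for every $r\geq1$.
\end{lem}

\begin{proof}
Let $H$ denote the hyperplane bundle of $\CP^3$, and also its extensions to
$\CP^5$ and to $X$. Suppose that $U_0,\dots,U_4$ is a categorical open cover of
$X\times S^r$. Choose a subordinate partition of unity $\phi_0,\dots,\phi_4$, and
nowhere zero sections $\theta_k$ of $\pr_1^*H$ over $U_k$. Then
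$(\phi_0\theta_0,\dots,\phi_4\theta_4)$ is a nowhere zero section of
$\pr_1^*(5H)$. Restricting to $X\times*$ and normalizing gives a section $\sigma$
of the sphere bundle $S(5H)\to X$.

Trivialize $H$ over $S^9\subseteq X$. Over $S^9\times S^r$ our section becomes a
map $v\colon S^9\times S^r\to\C^5-0\simeq S^9$. Outside the support of $\phi_4$
it takes values in $\C^4-0$, so it is nullhomotopic there, while $\pr_2$ is
nullhomotopic on $U_4$. Hence $v^*[S^9]\smile\pr_2^*[S^r]=0$, which means that
$v|_{S^9\times*}$ has degree zero. Therefore $\sigma|_L$ is vertically homotopic
to the pullback of $\sigma_0=\sigma|_{\CP^3}$ along the collapse $L\to\CP^3$.

Let $H_0$ be the restriction of $\mu^*H$ to $S^2\times*$, and let $\Gamma$ be the
space of sections of $S(5H_0)\to S^2$. For $Y=S^7$, $D^8$ or $K$, the pullback of
$H$ to $S^2\times Y$ is isomorphic to $H_0\times Y$. The isomorphism is unique up
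to homotopy, since $H^1(S^2\times Y)=0$. So sections of $S(5H)$ over $S^2\times Y$
correspond to maps $Y\to\Gamma$. Let $\gamma\colon S^7\to\Gamma$ correspond to
$\mu^*\sigma_0$. The composite of $\mu'$ with the collapse $L\to\CP^3$ is
homotopic to $\mu$, so by the last paragraph $\gamma$ also represents
$(\mu')^*\sigma$. This section extends over $S^2\times K$, as $\chi^*\sigma$.
Consequently
\begin{equation}\label{eq:null}
\gamma\circ\beta=0 .
\end{equation}

Evaluation at a point gives a fibration $\Omega^2S^9\to\Gamma\to S^9$. Thus
$\Gamma$ is $6$-connected and $\pi_7(\Gamma)\cong\pi_7(\Omega^2S^9)\cong\Z$. The
integer corresponding to $\gamma$ is the obstruction to extending $\mu^*\sigma_0$
over $S^2\times D^8$. Up to sign this is the Euler number of $5H$ over $\CP^5$,
which is $1$. So $\pm\gamma$ is the image of the double suspension
$S^7\to\Omega^2S^9$. Since $\beta$ is a suspension, \eqref{eq:null} now says that
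$\Sigma^2\beta\in\pi_{17}(\Omega^2S^9)$ maps to zero in $\pi_{17}(\Gamma)$. It
therefore lies in the image of the boundary homomorphism
$\pi_{18}(S^9)\to\pi_{17}(\Omega^2S^9)$. By (T3) that image is annihilated by $2$,
which contradicts (T2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Lemmas~\ref{lem:cat4} and~\ref{lem:cat5} and the product formula give
$$5\leq\cat(X\times S^r)\leq\cat(X)+1\leq5,$$
and $\Qcat(X)\leq3$ by Lemma~\ref{lem:Q3}.
\end{proof}

\end{document}
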